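# Hyperfine qubit state detection via cascaded shelving in the ²F₇/₂ and ²D₅/₂ manifolds of ¹⁷¹Yb⁺

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electron shelving gives the lowest detection errors reported for trapped ions, but it is limited by imperfect transfer pulses and by decay of the shelf. In ¹⁷¹Yb⁺ the ²F₇/₂ level removes the second limit, yet the most accurate transfer into it takes 200 ms. We propose twelve pulses at 411 nm and 3432 nm that fill three hyperfine shelves in turn, each with the population that the earlier ones missed. Within a master-equation model we prove an error bound in which pulse failures alone enter at third order, and which allows arbitrary shot-to-shot correlations between them. With leading-order estimates of the pulse errors, it gives a detection error of $9.2\times10^{-8}$ in 100 μs, including shelving and without discarding shots. This is about 50× below the lowest measured error, which required heralding, and 7× below the minimum that shelf decay allows for Ba⁺ at the same count rate. The result is theoretical, and we report no experiment or simulation.

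## I. Introduction

Trapped-ion processors now run circuits in which ancilla qubits are measured many times. Detection errors accumulate over these measurements, and slow detection exposes the other qubits to memory errors. A useful readout must therefore be accurate and fast, and it should return an answer on every shot.

The most accurate readouts use electron shelving [1]. One qubit state is moved to a metastable level, and the other is made to fluoresce. An error occurs if the transfer fails or if the shelf decays during photon counting. In ¹⁷¹Yb⁺ these two errors are hard to suppress together. The ²D₅/₂ level can be reached in a microsecond but lives for only 7 ms. The ²F₇/₂ level lives for more than a year [2] but is harder to reach.

Edmunds et al. [3] studied both options. With ²D₅/₂ they measured an error of $1.8(2)\times10^{-3}$ in a 100 μs detection period. With ²F₇/₂ they measured $6(7)\times10^{-6}$ in 1 ms, after about 100 ms of optical pumping. The ion was shelved once per block of measurements, so the second number describes the discrimination of two manifolds and leaves out the error of the transfer.

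In this paper, we construct a 36 μs transfer sequence that needs one laser beyond those of Ref. [3] and no feedback. We bound the complete detection error, including the transfer and the decays that occur during it. The bound is proved for the model of Sec. III. Its numerical inputs are estimates from published data, and we keep the two separate.

## II. Earlier work on trapped ion state detection

Better hardware and time-resolved analysis both improve fluorescence detection [4, 5]. With superconducting nanowire detectors, Crain et al. [5] reached a count rate of $4.72\times10^5$ s⁻¹ over a background of 4.2 s⁻¹ in ¹⁷¹Yb⁺. Their error of $6.9\times10^{-4}$ was limited by off-resonant pumping between the qubit states.

Shelving avoids this pumping, and its transfer error can be reduced by successive pulses to different Zeeman states [3, 6, 7]. The best state preparation and measurement (SPAM) error without heralding is $5.3\times10^{-5}$ in 354 μs, obtained in this way in ¹³³Ba⁺ by Wang et al. [8]. Their budget assigns about $2\times10^{-5}$ to the measurement. They also show that thermal motion correlates the pulse errors, and that nearly degenerate lines let later pulses undo earlier ones. Sotirova et al. [9] reached $5(4)\times10^{-6}$ in ¹³⁷Ba⁺ by rejecting up to 10% of shots.

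In ¹⁷¹Yb⁺, Ransford et al. [10] obtained a SPAM error of $1.3\times10^{-4}$ with 200 ms of pumping into ²F₇/₂. They pumped through ²D₅/₂ $F=3$, whose quadrupole decay cannot reach the other qubit state, and they identified a magnetic dipole decay that evades this rule. References [3, 10] both suggest speeding up the transfer with 3.4 μm light. Yang et al. [11] demonstrated coherent transfer with 411 nm and 3432 nm pulses. Adding microwave transfers between the ²F₇/₂ hyperfine levels, they reached a detection error of $8.7\times10^{-4}$ in about 2.5 ms. Theirs is the closest earlier scheme.

We take the protected $F=3$ route, the two-color transfer and the use of several shelves from these works. Designing a readout so that several faults are needed for an error is also an established idea [12]. Our contribution is an arrangement of pulses in which each round collects the failures and decay products of the one before, together with the error bound for it.

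## III. Setup and model

The qubit states are $|0\rangle={}^2\mathrm S_{1/2}|0,0\rangle$ and $|1\rangle={}^2\mathrm S_{1/2}|1,0\rangle$, in the notation $|F,m_F\rangle$. We abbreviate

$$S_m={}^2\mathrm S_{1/2}|1,m\rangle,\quad D_m={}^2\mathrm D_{5/2}|3,m\rangle,\quad D'_m={}^2\mathrm D_{5/2}|2,m\rangle,$$
$$F_m={}^2\mathrm F_{7/2}|4,m\rangle,\quad F'_m={}^2\mathrm F_{7/2}|3,m\rangle ,$$

so that $|1\rangle=S_0$. The magnetic field is 441 μT, as in Ref. [3]. The shelving beams travel along the field with circular polarization. Both helicities are used at 411 nm and one at 3432 nm. After shelving, 369 nm and 935 nm light drives fluorescence from both ground hyperfine levels for a time $t$. A bright result is read as $|0\rangle$.

We describe the ion by a Lindblad master equation with the following ingredients.

1. Each operation coherently couples only the pairs listed in Table II. The Rabi frequency and detuning of each pair may depend on time arbitrarily.
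2. A random variable $\lambda$, fixed during a shot and arbitrarily distributed, contains the phonon numbers, beam intensities and field offset. Faster noise in the Rabi frequencies and detunings is independent from one operation to the next.
3. The ²D₅/₂ level decays to ²S₁/₂ and ²F₇/₂ with the low-field branching ratios.
4. Some jumps are *fatal*, meaning that we always count them as errors. Forbidden decays of $D$ have total rate at most $\kappa$. Photon scattering and excitation of far-detuned lines have total probability at most $x_0$ or $x_1$ for the two qubit states.
5. An ion that starts the counting period in ²S₁/₂ is read as dark with probability at most $e_B$. An ion that stays in ²D₅/₂ or ²F₇/₂ is read as bright with probability at most $e_D$.

As in Ref. [3], the detection error is $\epsilon=(\epsilon_0+\epsilon_1)/2$, where $\epsilon_j$ is the probability of misreading $|j\rangle$. State preparation is not included.

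## IV. Atomic parameters

Table I lists the atomic data. The strength $s$ of a line is the fraction of the upper state's decay at that wavelength that passes through the line. It follows from Clebsch–Gordan coefficients, and the squared Rabi frequency is proportional to $s$.

**Table I.** Parameters of ¹⁷¹Yb⁺. The rates $\Gamma$ and $A$ are rounded up to cover their measured uncertainties.

| Parameter | Value |
|---|---|
| Total decay rate $\Gamma$ of ²D₅/₂ [3] | 150 s⁻¹ |
| Decay rate $A$ from ²D₅/₂ to ²S₁/₂ [3] | 27 s⁻¹ |
| Magnetic dipole decay rate to ²D₃/₂, calculated [10] | 0.028 s⁻¹ |
| Hyperfine splittings of ²S₁/₂, ²D₅/₂, ²F₇/₂ [3, 11] | 12.64 GHz, 190 MHz, 3.62 GHz |
| Landé factors of $S,\ D,\ F,\ D',\ F'$ | $1,\ 1,\ 1,\ 7/5,\ 9/7$ |
| Zeeman unit $\nu_Z=\mu_BB/h$ | 6.17 MHz |
| $s$ for $D_1\to S_{-1},\ S_0,\ S_1$ | $1/15,\ 8/15,\ 6/15$ |
| $s$ for $D_0\to S_1$ and $D_{-1}\to S_0$ | $1/5,\ 8/15$ |
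| $s$ for $D'_{m-1}\to S_m$, $m=-1,0,1$ | $2/15,\ 1/15,\ 1/5$ |
| Fractions of the 3432 nm decay of $D$ going to $F,\ F'$ | $27/28,\ 1/28$ |
| $s$ for $D_m\to F_{m-1}$ | $(27/28)(4-m)(5-m)/72$ |
| $s$ for $D_m\to F'_{m-1}$ | $(1/28)(3+m)(4-m)/24$ |
| $s$ for $D'_m\to F'_{m-1}$ | $(3-m)(4-m)/42$ |

Two processes contribute to $\kappa$. One is the magnetic dipole decay. The other is decay to $|0\rangle$ induced by the magnetic field. The field mixes $D'_m$ into $D_m$ with amplitude at most $\theta_D=0.6\,\nu_Z/(190\text{ MHz})=0.0195$. It also mixes $S_0$ into $|0\rangle$ with amplitude $\theta_S=\nu_Z/(12.64\text{ GHz})=0.0005$. Each admixture opens a line of strength at most $3/5$, so the induced rate is at most

$$\tfrac35A(\theta_D+\theta_S)^2=0.0065\text{ s}^{-1}.$$

We take $\kappa=0.035$ s⁻¹. Radiative decay of ²F₇/₂ has probability below $10^{-11}$ in the times considered and is neglected.

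## V. ¹⁷¹Yb⁺ state detection using cascaded shelving

### A. Shelving sequence

The sequence has three rounds, shown in Table II. Round I moves $|1\rangle$ to $F$. Round II moves the remainder to $F'$. Round III moves what is still in the ground level to $D'$. The rounds last $T_{\rm I}=2.0$ μs, $T_{\rm II}=25.2$ μs and $T_{\rm III}=9$ μs.

**Table II.** The five operations and their failure probabilities.

| Round | Operation | Light | Pairs coupled | π pulses | Failure |
|---|---|---|---|---|---|
| I | 1 | 411 nm, σ⁺ | $S_m\leftrightarrow D_{m+1}$ | 1.2 μs on $m=0$ | $p_1$ |
| I | 2 | 3432 nm, σ⁺ | $D_m\leftrightarrow F_{m-1}$ | 0.8 μs on $m=1$ | $q_1$ |
| II | 3 | 411 nm, σ⁻ | $S_m\leftrightarrow D_{m-1}$ | 1.2 μs on $m=0$ | $p_2$, $p'$ |
| II | 4 | 3432 nm, σ⁺ | $D_m\leftrightarrow F'_{m-1}$ | 4 μs on each of $m=-2,\dots,3$ | $q_2$ |
| III | 5 | 411 nm, σ⁻ | $S_m\leftrightarrow D'_{m-1}$ | 3 μs on each of $m=-1,0,1$ | $p_3$ |

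Because $S$, $D$ and $F$ have equal Landé factors, operations 1–3 drive all their pairs at once. The lines in operations 4 and 5 are spaced by $2\nu_Z/7=1.76$ MHz and $2\nu_Z/5=2.47$ MHz, and are driven one after another.

Three features of this order matter.

First, almost all the population reaches $F$ in round I, and every later pulse is more than 3 GHz from any line out of $F$. Crosstalk between neighboring Zeeman lines in the later rounds therefore acts only on a small remainder.

Second, operation 2 lifts population that has spontaneously decayed to $F$ back into $D_1$, $D_2$ and $D_3$. Operation 3 has the helicity that cannot reach these states, so they are kept until operation 4 collects them.

Third, $F$ is filled before $F'$. Early decays into the shelf filled second are lifted out again with no further ²F₇/₂ shelf to receive them. The branch into $F'$ is 27 times weaker than the branch into $F$.

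### B. Bound on the detection error

We define the failure probability of an operation on a pair as the probability that no jump occurs and that the ion remains in the first-named state, averaged over the fast noise. The quantities $p_1$, $q_1$ and $p_2$ refer to the pairs that receive the π pulse. The quantity $p'$ refers to $S_1\leftrightarrow D_0$ in operation 3 and need not be small. For $q_2$ and $p_3$ we take the maximum over the listed pairs. Finally, $\tau$ is the mean time spent in $D_1$ during round I before any jump. All seven quantities depend on $\lambda$.

Let

$$
\begin{aligned}
u&=p_1+q_1+\Gamma\tau,\\
v&=uq_2+\Gamma\tau/28,\\
w&=p_1p_2+\frac{A\tau}{15}(1+6p'+8p_2)+\Gamma^2\tau T_{\rm I}+u\Big(A+\frac{\Gamma}{28}\Big)T_{\rm II},\\
d&=(A+\kappa)(T_{\rm III}+t).
\end{aligned}\tag{1}
$$

Our main result is that, in the model of Sec. III,

$$
\begin{aligned}
\epsilon_0&\le x_0+e_B,\\
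\epsilon_1&\le w\,(p_3+d)+v\,d+\kappa\,[\tau+u(T_{\rm I}+T_{\rm II})]+x_1+e_D .
\end{aligned}\tag{2}
$$

This holds for each $\lambda$. It also holds for the errors averaged over $\lambda$ if each of the seven quantities $f$ is replaced by $\|f\|_3=\langle f^3\rangle^{1/3}$, however they are correlated. No single pulse failure or allowed decay can cause an error, and pulse failures alone enter only through $p_1p_2p_3$.

The first line follows because no operation couples $|0\rangle$. To prove the second, we fix $\lambda$ and expand the evolution in quantum jumps [13]. Between jumps the evolution does not increase the norm and acts only within the coupled pairs. We first consider histories with no fatal jump.

*Round I.* Operations 1 and 2 preserve each chain $S_m$–$D_{m+1}$–$F_m$ and do not touch $F'$. The ion starts in the chain $m=0$, so its first jump must be from $D_1$. The probability of a first jump into a given state is the corresponding rate times $\tau$. A second jump then has conditional probability at most $\Gamma T_{\rm I}$. The histories are therefore as follows.

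| History | Probability at most | Support after round I |
|---|---|---|
| No jump | 1 | $S_0$ (at most $p_1$), $D_1$ (at most $q_1$), $F_0$ |
| One jump, to $S_0$ | $8A\tau/15$ | $S_0,\ D_1,\ F_0$ |
| One jump, to $S_1$ | $6A\tau/15$ | $S_1,\ D_2,\ F_1$ |
| One jump, to $F_{0,1,2}$ | $27\Gamma\tau/28$ | $D_{1,2,3},\ F_{0,1,2}$ |
| One jump, to $F'_{0,1,2}$ | $\Gamma\tau/28$ | $F'_{0,1,2}$ |
| One jump, to $S_{-1}$ | $A\tau/15$ | untracked |
| Two or more jumps | $\Gamma^2\tau T_{\rm I}$ | untracked |

The fourth row cannot reach $S$, because operation 1 has ended before operation 2 begins. An *untracked* ion may be in any state of $S$, $D$, $F$ or $F'$. All histories with a jump together have probability at most $\Gamma\tau$. The probability of being outside $F$ after round I is thus at most $u$.

*Round II.* Population in $F$ is never coupled again, so jumps into $F$ are harmless. Other allowed jumps occur at a rate of at most $A+\Gamma/28$, and only for ions outside $F$. Their probability is at most $u(A+\Gamma/28)T_{\rm II}$, and we add them to the untracked histories.

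Without such a jump, operations 3 and 4 preserve the five chains

$$S_0\text{–}D_{-1}\text{–}F'_{-2},\quad S_1\text{–}D_0\text{–}F'_{-1},\quad D_1\text{–}F'_0,\quad D_2\text{–}F'_1,\quad D_3\text{–}F'_2 .$$

In each of the first four rows of the table, the support outside $F$ consists of left ends of these chains. Different chains are disjoint, and each is entered from one end. There is thus no interference, and probabilities multiply.

An ion entering in $S_0$ or $S_1$ stays there with probability at most $p_2$ or $p'$, respectively. The tracked probability of ending round II in $S$ is therefore at most

$$p_1p_2+\tfrac{8}{15}A\tau\,p_2+\tfrac{6}{15}A\tau\,p'.$$

Adding the three untracked contributions gives $w$.

An ion from the first four rows can end round II in $D$ only if operation 4 fails. This has probability at most $uq_2$. Adding the whole fifth row gives $v$. Every other ion ends round II in ²F₇/₂.

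*Round III and counting.* The level $D'$ is still empty, and the three pairs of operation 5 are disjoint. For any incoming state, a fraction at most $p_3$ of the population in $S$ therefore stays there without a jump. This contributes at most $wp_3$.

The total population outside ²F₇/₂ is at most $w+v$. It can become bright through decay to ²S₁/₂ or ²D₃/₂ with probability at most $d$, which contributes $(w+v)d$. All remaining ions stay in the metastable levels and are misread with probability at most $e_D$.

*Fatal jumps.* The mean time spent in $D$ is at most $\tau+\Gamma\tau T_{\rm I}$ in round I and at most $uT_{\rm II}$ in round II. Since $\Gamma\tau\le u$, forbidden decays in these rounds have probability at most $\kappa[\tau+u(T_{\rm I}+T_{\rm II})]$. Later ones are included in $d$, and the other fatal jumps contribute $x_1$. Summing all contributions gives Eq. (2) at fixed $\lambda$.

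*Averaging.* The right side of Eq. (2) is a polynomial of degree three in the seven quantities, with non-negative coefficients. Hölder's inequality gives $\langle fgh\rangle\le\|f\|_3\|g\|_3\|h\|_3$, and terms of lower degree follow by setting a factor to one. Applying this term by term completes the proof.

### C. Estimates of the pulse errors

The values in this subsection are leading-order estimates, not rigorous bounds. We use pulses of duration $T$ with Rabi frequency $\Omega(t')=(2\pi/T)\sin^2(\pi t'/T)$ and accumulated angle $\theta(t')$. The peak Rabi frequencies are then at most 0.83 MHz at 411 nm and 1.25 MHz at 3432 nm, comparable to those in Ref. [11].

*Resonant pairs.* We model each laser by white frequency noise with coherence time $T_c$. This is equivalent to phase flips at rate $1/(2T_c)$, and a flip at angle $\theta$ causes failure with probability $\sin^2\theta$. A fractional area error $\delta$ leaves an amplitude $\pi\delta/2$. A detuning $\delta\nu$ leaves an amplitude $\pi\,\delta\nu\int\sin\theta\,dt'$ in quadrature with it. For our pulse shape,

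$$\int\sin^2\theta\,dt'=\tfrac12[1-J_1(1)]\,T=0.28\,T,\qquad \int\sin\theta\,dt'=0.39\,T,$$

so the failure probability is

$$p\simeq0.14\,\frac{T}{T_c}+\Big(\frac{\pi\delta}{2}\Big)^2+(1.22\,\delta\nu\,T)^2 .\tag{3}$$

We take $T_c=392$ μs, the value measured at 411 nm in Ref. [3], and at first assume the same at 3432 nm. We allow a 0.5% amplitude error and a 3 kHz residual detuning after light shifts are compensated.

The beams point along a 3 MHz motional mode with mean phonon number $\bar n=3$, close to the conditions of Ref. [11]. The Lamb–Dicke parameter at 411 nm is then $\eta=0.048$, and motion adds $-\eta^2(n-\bar n)$ to $\delta$ [14]. The thermal distribution has $\langle(n-\bar n)^6\rangle^{1/6}=8.8$. Hence

$$\|\delta^2\|_3^{1/2}\le0.005+8.8\,\eta^2=0.0253,$$

and the area term contributes $1.6\times10^{-3}$. At 3432 nm it contributes $7\times10^{-5}$. Motional sidebands at frequency $\omega$ add $\eta^2(2n+1)(\omega/2)^2\,|\!\int\sin\theta\,e^{i\omega t'}dt'|^2$, which has norm below $10^{-5}$.

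*Detuned lines.* Consider a line at angular detuning $\Delta$, driven with area $\theta'$ and peak Rabi frequency $\hat\Omega$, and put $y=\Delta T/2\pi$. The Fourier transform of the envelope gives a coherent amplitude $a$. The Lorentzian wing of the laser gives an excitation rate $\Omega^2/(2\Delta^2T_c)$, which integrates to a probability $x$. These are

$$a\lesssim\frac{\theta'}{2\pi y(y^2-1)},\qquad x\simeq\frac{3T}{16\,T_c}\Big(\frac{\hat\Omega}{\Delta}\Big)^2 .\tag{4}$$

The neighboring tones in operations 4 and 5 have $y>7$. They add less than $5\times10^{-3}$ to the failure amplitude and about $2\times10^{-4}$ or less to the failure probability.

The pair $S_1\leftrightarrow D_0$ receives an area $\pi\sqrt{3/8}$, which gives $p'=0.33$. Area errors, and a 3% change in relative coupling from Zeeman mixing, raise this to 0.38. Ideal pulses give $\tau=T_{\rm I}/2$. The resulting norms, and the larger values that we adopt, are:

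| | $p_1,\ p_2$ | $q_1$ | $q_2$ | $p_3$ | $p'$ | $\tau$ |
|---|---|---|---|---|---|---|
| Estimate | $2.1\times10^{-3}$ | $4\times10^{-4}$ | $2.1\times10^{-3}$ | $3.3\times10^{-3}$ | 0.38 | 1.0 μs |
| Adopted | $2.5\times10^{-3}$ | $1\times10^{-3}$ | $3\times10^{-3}$ | $3.5\times10^{-3}$ | 0.40 | 1.1 μs |

*Fatal excitation.* For lines detuned by a hyperfine splitting, $a$ is negligible. Equation (4) and Table I give three appreciable terms:

- $S_0\to D'_1$ in operation 1 contributes $1.4\times10^{-9}$.
- $F_0\to D_1$ in operation 4 contributes $7\times10^{-10}$.
- $F'_{m-1}\to D'_m$ in operation 4 contributes up to $1.3\times10^{-6}\,u$.

The other lines, including those from $|0\rangle$, each contribute less than $10^{-10}$.

The 411 nm light also causes Raman scattering through the ²P levels [15]. At photon flux $\Phi$ and wavenumber $k$, the spin-flip rate is $\pi X^2\Phi/(3k^2)$, where

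$$X=X_{1/2}-X_{3/2},\qquad X_J=\frac{2\omega_L\Gamma_J}{\omega_J^2-\omega_L^2}\Big(\frac{\omega_L}{\omega_J}\Big)^3 .$$

Here $\omega_L$ is the laser frequency. The ²P levels lie at 811 and 911 THz, with linewidths $\Gamma_J/2\pi$ of 19.6 and 25.9 MHz [16]. This gives $X=1.0\times10^{-7}$, and we use $1.2\times10^{-7}$ to allow for other levels.

The quadrupole Rabi frequency obeys $\Omega^2=10\pi As\Phi/k^2$. One π pulse therefore scatters with probability $\pi^2X^2/(20AsT)$. With the central value $A=25$ s⁻¹, this is $4\times10^{-10}$ for operation 1 and $3.5\times10^{-9}$ for all five 411 nm pulses. Collecting these terms, we adopt $x_0=5\times10^{-9}$ and $x_1=1\times10^{-8}$.

*Polarization.* A fraction $\zeta$ of wrongly polarized light in round I drives lines detuned by at least $\nu_Z$. By Eq. (4) it adds about $10^{-4}\zeta$ to the untracked probability in $w$. This is below 1% of $w$ for $\zeta=10^{-3}$.

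### D. Comparison with a decaying shelf

It is useful to compare Eq. (2) with the best that the current leading method could achieve. The following limit is a standard consequence of likelihood analysis [4, 17], and we derive it for completeness.

Suppose that shelving is perfect, that a bright ion gives Poisson counts at rate $R$, and that a shelved ion becomes bright at rate $\gamma<R$. Allow unlimited counting time and no background, since a finite window or added background can only increase the optimal error. After the first count, both hypotheses give the same process. Only the first arrival time $t_1$ therefore matters, and its densities for the bright and shelved ion are

$$Re^{-Rt_1}\qquad\text{and}\qquad\frac{R\gamma}{R-\gamma}\big(e^{-\gamma t_1}-e^{-Rt_1}\big).$$

They cross once, at $t_*=\ln(R/\gamma)/(R-\gamma)$. Half the integral of the smaller density is the minimum error,

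$$\epsilon_{\min}=\tfrac12\big(1-e^{-\gamma t_*}\big)\simeq\frac{\gamma}{2R}\ln\frac R\gamma .\tag{5}$$

For Ba⁺, $1/\gamma=30.1$ s [8]. No improvement of the pulses or the data analysis can take a single, unheralded fluorescence measurement with that shelf below Eq. (5).

### E. Summary of results

Table III evaluates Eq. (2) in three cases. Case (a) uses the inputs above and counting rates slightly worse than those of Ref. [5]. Case (b) replaces the assumed coherence time at 3432 nm by the 20 μs reported in Ref. [11], with $q_1$, $q_2$ and $x_1$ rescaled through Eqs. (3) and (4). Case (c) assumes a slower detector with more background. The errors $e_B$ and $e_D$ are Poisson tails.

**Table III.** Calculated detection errors. The five contributions to $\epsilon_0+\epsilon_1$ are in units of $10^{-8}$.

| | (a) | (b) | (c) |
|---|---|---|---|
| Count rate, background (s⁻¹) | $4\times10^5$, 5 | $4\times10^5$, 5 | $10^5$, $10^3$ |
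| $t$, counts needed for "bright" | 64 μs, 3 | 64 μs, 3 | 350 μs, 8 |
| $q_1,\ q_2$ | 0.001, 0.003 | 0.006, 0.04 | 0.001, 0.003 |
| $u$ | $3.67\times10^{-3}$ | $8.67\times10^{-3}$ | $3.67\times10^{-3}$ |
| $v$ | $1.69\times10^{-5}$ | $3.53\times10^{-4}$ | $1.69\times10^{-5}$ |
| $w$ | $1.61\times10^{-5}$ | $2.02\times10^{-5}$ | $1.61\times10^{-5}$ |
| $d$ | $1.98\times10^{-3}$ | $1.98\times10^{-3}$ | $9.71\times10^{-3}$ |
| $w(p_3+d)$ | 8.9 | 11.1 | 21.3 |
| $vd$ | 3.4 | 69.9 | 16.5 |
| Forbidden decay | 4.2 | 4.7 | 4.2 |
| $x_1+e_D$ | 1.0 | 30.0 | 1.6 |
| $x_0+e_B$ | 0.8 | 0.8 | 1.5 |
| **Bound on $\epsilon$** | $\mathbf{9.2\times10^{-8}}$ | $\mathbf{5.9\times10^{-7}}$ | $\mathbf{2.3\times10^{-7}}$ |
| Total time | 100 μs | 100 μs | 386 μs |
| Ba⁺ limit at the same $R$, Eq. (5) | $6.8\times10^{-7}$ | $6.8\times10^{-7}$ | $2.5\times10^{-6}$ |

In case (a), the calculated error is about 200× below the measurement error of Ref. [8] and 50× below the heralded SPAM error of Ref. [9]. Compared with the ²F₇/₂ result of Ref. [3], it is 65× lower and 1000× faster, and it includes the transfer. All three cases lie below the Ba⁺ limit.

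These comparisons set a calculation against measurements, and the experimental records stand until the sequence is tested. Several effects lie outside the model and would add to the error:

- Background gas collisions. The storage errors in Ref. [10] correspond to roughly $10^{-3}$ s⁻¹, or $10^{-7}$ per readout, so case (a) requires a better vacuum than that experiment had.
- Non-Poissonian counts. References [3, 10] constrain the counting error only at the level of a few times $10^{-6}$.
- Laser noise above the white-noise level at the hyperfine detunings, and scattering of the 411 nm light from the metastable levels.

## VI. Conclusion

In this work, we have shown that the two hyperfine levels of ²F₇/₂ and one of ²D₅/₂ can be filled in turn so that their failure probabilities multiply. The bound covers correlated pulse errors and spontaneous decay during the transfer. Pulses with errors of a few parts in a thousand are then enough, within the model, for a detection error below $10^{-7}$ in 100 μs.

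The sequence uses global beams and no feedback. For $N$ ions that each meet the stated conditions, the probability of any error is at most $N\max(\epsilon_0,\epsilon_1)$, with imaging crosstalk included in $e_B$ and $e_D$. The prediction can be tested in stages, since the pulse failures occur at the $10^{-3}$ level and the populations left after round II at the $10^{-5}$ level.
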